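\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{out}{Outline}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal E}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bS}{\mathbb S}
\newcommand{\bH}{\mathbf H}

\begin{document}
\title{Compression of Poincar\'e embeddings by iterated pullback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Klein's compression theorem for relative Poincar\'e
embeddings. The complement is constructed as the limit of a tower of pullbacks,
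and no earlier embedding theorem is used. The argument also improves the range
from $3p+4\le 2d$ to $3p+3\le 2d$, which is sharp.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

In codimension at least three, surgery turns the problem of embedding one
manifold in another into a problem in homotopy theory \cite[ch.~11]{Wall_book}.
What has to be found is a complement: a Poincar\'e pair which, when glued to
the source, gives the homotopy type of the target. Complements are easier to
find after source and target have been multiplied by an interval, so one wants
to know when the interval can be removed again. Klein's compression theorem
answers this question in the metastable range. The absolute case is
\cite[thm.~A]{K_comp} and the relative case is \cite[thm.~A]{K_rel}. The relative
theory is applied to Poincar\'e surgery in \cite{K_surg}.

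Both proofs obtain the complement from the relative embedding theorem of
\cite{K_emb2}. In this paper we construct it directly.

\subsection{Relative Poincar\'e embeddings}
Fix Poincar\'e triads $(P;\partial_0P,\partial_1P)$ and
$(M;\partial_0M,\partial_1M)$ of dimension $d$ with
$(\partial_0P,\partial_{01}P)=(\partial_0M,\partial_{01}M)$. As in \cite{K_rel},
Poincar\'e spaces and pairs are finitely dominated. We abbreviate
\[
D=\partial_0P,\qquad B=\partial_1P,\qquad V=\partial_1M,\qquad
E=\partial_{01}P,\qquad K=B\cup_EV,
\]
so that $\partial P=D\cup_EB$ and $\partial M=D\cup_EV$. One says that $P$ has
\emph{homotopy spine dimension} $\le p$ if $B\to P$ is $(d-p-1)$-connected and
$(P,D)$ is a homotopy retract of a CW pair of relative dimension $\le p$.

Let $f\colon P\to M$ be a map which is the identity on $D$. Together with the
inclusion of $V$, it defines a map $K\to M$.

\begin{defn}
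A \emph{candidate} is a factorization $K\to A\to M$ of this map. We put
\[
N(A)=P\cup_BA,
\]
a space under $\partial M$ and over $M$. The candidate is a \emph{complement} if
$N(A)\to M$ is an equivalence and $(A;B,V)$ is a Poincar\'e triad. A complement
is also called an \emph{embedding} of $P$ in $M$ relative to $D$, with
underlying map $f$.
\end{defn}

Complements which are equivalent under $K$ and over $M$ are \emph{concordant},
and a homotopy of $f$ relative to $D$ does not affect the concordance class.
These are the notions of \cite[\S2]{GK} and \cite[\S1, \S5]{K_rel}.

\subsection{The Compression Theorem}
Let $j\colon J=[1/3,2/3]\to I=[0,1]$ be the inclusion. If $A$ is a complement
for $f$, then its fiberwise suspension $S_MA=M\cup_AM$ is a complement for
$f\times j\colon P\times J\to M\times I$, relative to $D\times J$. This
embedding is the \emph{decompression} of $A$.

Now take any embedding of $P\times J$ in $M\times I$ relative to $D\times J$,
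with complement $W$. After a homotopy, its underlying map has the form
$f\times j$. The boundary of $W$ contains $M\times 0$ and $P\times\{1/3\}$,
joined along $D\times[0,1/3]$. This gives a map $M\cup_DP\to W$ of retractive
spaces over $M$, whose homotopy class
\[
\lambda\in[P/\!\!/\partial_0P,W]_{R(M)}
\]
is the \emph{link}. The link is \emph{trivial} if the map is homotopic, under
and over $M$, to the composite $M\cup_DP\to M\to W$.

\begin{bigthm}[Compression Theorem]\label{thm:A}
Let $P$ have homotopy spine dimension $\le p$, where $p\le d-3$ and
$3p+3\le 2d$. Then every embedding of $P\times J$ in $M\times I$ relative to
$\partial_0P\times J$ with trivial link is concordant to the decompression of an
embedding of $P$ in $M$ relative to $\partial_0P$.
\end{bigthm}

\begin{rem}
This contains \cite[thm.~A]{K_rel}, which assumes $3p+4\le2d$. The range
$3p+3\le 2d$ was known for smooth manifolds in the absolute case
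\cite[\S1]{K_comp}. The statement is false when $3p+2=2d$; see
\S\ref{sec:sharp}.
\end{rem}

\subsection{Collapse maps}
A \emph{section} of $N(A)$ will mean a map $M\to N(A)$ under $\partial M$ and
over $M$. Since $N(A)=P\cup_{\partial P}(D\cup_EA)$, excision gives a
homomorphism
\[
\kappa\colon H_*(N(A),\partial M)\longrightarrow H_*(N(A),D\cup_EA)\cong
H_*(P,\partial P).
\]
It is natural in $A$, and is defined in the same way for any homology theory of
spaces over $M$. A section $s$ has \emph{degree one} if $\kappa s_*[M]$ is a
fundamental class for $P$. Here the coefficients are pulled back from the
orientation sheaf of $M$.

The terminal candidate is $M$ itself. The \emph{collapse} of a complement $A$ is
the section $M\simeq N(A)\to N(M)$.

\begin{bigthm}\label{thm:B}
Let $P$, $p$ and $d$ be as in Theorem \ref{thm:A}. Then every degree one
section of $N(M)=P\cup_BM$ is homotopic to the collapse of an embedding of $P$
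in $M$ with underlying map $f$.
\end{bigthm}

Theorem \ref{thm:A} is a formal consequence of Theorem \ref{thm:B}. To prove the
latter, we measure a candidate $A$ by the connectivity of $N(A)\to M$. Given a
degree one section of $N(A)$, we replace $A$ by the homotopy pullback
\[
A'=M\times_{N(A)}A .
\]
This raises the connectivity by $d-p-2$. In order to repeat the step we need a
map $B\to A'$ and a section of $N(A')$, and one lemma supplies both. Starting
from $A=M$, we get a tower whose limit is the complement.

\subsection{Earlier work}
The embedding theorem of \cite{K_emb2}, on which the proofs in
\cite{K_comp,K_rel} depend, is the relative form of that of \cite{K_emb1}. The
method there is to embed in high codimension and then descend one dimension at a
time, using fiberwise desuspension, connectivity estimates for cubes, and a
cellular truncation that makes a square cocartesian. None of this is needed
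below. Our inputs are the theorems of Freudenthal, Mather and Spivak,
obstruction theory, and Wall's finiteness criterion.

Theorem \ref{thm:B} is a version of \cite[thm.~B]{K_comp} and
\cite[thm.~C]{K_rel}, with a degree condition in place of an immersion. Those
results are deduced from the compression theorem, and \cite{K_comp} notes that
the implication can be reversed. Embeddings in the sphere were built from
unstable collapse maps by Williams and by Richter (see \cite{Richter}).
According to \cite[\S1.1]{K_comp}, Richter also treated closed $M$, using
fiberwise Hopf invariants and $S$-duality; we know that argument only from this
report.

The first pullback in our tower is the usual first approximation to a fiberwise
desuspension, as in \cite{K_emb1}. The Section Lemma is a relative form of an
argument of Klein and Williams \cite{KW}, who combine the stable Euler class
with Poincar\'e duality. What we add is the iteration, together with the
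observation that the normal invariant of $M$ keeps it going.

\begin{out}
Section \ref{sec:prelim} collects standard facts, and Section \ref{sec:section}
proves the Section Lemma. Theorem \ref{thm:B} is proved in Section \ref{sec:B}
and Theorem \ref{thm:A} in Section \ref{sec:A}. Section \ref{sec:sharp}, which
the proofs do not use, shows that the range is sharp.
\end{out}

\section{Preliminaries}\label{sec:prelim}

\subsection{Spaces}
We work in the $\infty$-category of spaces over $M$. Thus pushouts, pullbacks
and limits are homotopy invariant, diagrams include their coherent homotopies,
and a pair $(Y,Z)$ is any map $Z\to Y$. Cofibrant and fibrant replacement
translate everything into the model categories used in \cite{K_rel}.

A map is \emph{$r$-connected} if all its fibers are $(r-1)$-connected. This
property is preserved by base change and by cobase change. For $r\ge1$, a map
with a right inverse is $r$-connected if and only if the right inverse is
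$(r-1)$-connected.

Mather's cube theorem \cite{Mather} says that base change preserves pushouts.
It follows that the fibers of
\begin{equation}\label{eq:join}
U\cup_{U\times_ZU'}U'\longrightarrow Z
\end{equation}
are the joins of the fibers of $U\to Z$ and $U'\to Z$. If the latter maps are
$a$-connected and $b$-connected, then \eqref{eq:join} is therefore
$(a+b+1)$-connected.

\subsection{Poincar\'e duality}
The orientation sheaf and fundamental class of a Poincar\'e pair are determined
up to unique isomorphism. For a Poincar\'e triad $X$ of dimension $d$, cap
product with the fundamental class gives isomorphisms
$H^i(X,\partial_0X)\cong H_{d-i}(X,\partial_1X)$ for all local coefficients,
twisted on the right by the orientation sheaf. The next lemma is a form of
Wall's sum theorem \cite[thm.~2.1]{Wall_PD}.

\begin{lem}\label{lem:sum}
Assume that $B\to P$ is $2$-connected, and let $A$ be a candidate with
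$N(A)\to M$ an equivalence. Then $A$ is a complement if and only if $\kappa[M]$
is a fundamental class for $P$.
\end{lem}

\begin{proof}
A class $z\in H_d(M,\partial M)$ determines classes $\kappa z\in H_d(P,\partial P)$
and $z_A\in H_d(M,P\cup_EV)\cong H_d(A,K)$. For any coefficient system on $M$,
cap product with these three classes gives a ladder with exact rows which
commutes up to sign:
\[
\xymatrix@C=1.2em{
\cdots\ar[r]&H^i(P,B)\ar[r]\ar[d]&H^i(M)\ar[r]\ar[d]&H^i(A)\ar[r]\ar[d]&\cdots\\
\cdots\ar[r]&H_{d-i}(P,D)\ar[r]&H_{d-i}(M,\partial M)\ar[r]&H_{d-i}(A,K)\ar[r]&\cdots
}
\]

Suppose that $A$ is a complement. By uniqueness for $(B,E)$, the orientation
sheaves of $P$ and $A$ can be glued along $B$ so that the boundaries of the two
fundamental classes cancel there. By Mayer--Vietoris, these classes are
$\kappa z$ and $z_A$ for some $z$. The five lemma shows that $z$ is a
fundamental class, and uniqueness identifies it with $[M]$.

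Conversely, take $z=[M]$ and suppose that $\kappa z$ is fundamental. The map
$A\to M$ is a cobase change of $B\to P$, hence $2$-connected, so every
coefficient system on $A$ comes from $M$. The five lemma gives duality for
$z_A$. On $(B,E)$ and $(V,E)$, the boundary of $z_A$ agrees up to sign with the
boundaries of $\kappa z$ and $z$, which are fundamental classes.

It remains to check finite domination. Wall's criterion \cite{Wall_fin} says
that a connected space is finitely dominated if its fundamental group is
finitely presented and the chain complex of its universal cover is finitely
dominated over the group ring. It applies to each component of $A$, because
$A\to M$ is $2$-connected and
$C_*(\tilde A,\tilde B)\simeq C_*(\tilde M,\tilde P)$. Here tildes denote
pullbacks of the universal cover of the corresponding component of $M$.
\end{proof}

\subsection{The Spivak normal fibration}
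Let $\cE$ be a parametrized spectrum over $X$, and let $Z\to X$ be a map. Write
$\Gamma(X,Z;\cE)$ for the spectrum of sections of $\cE$ trivialized over $Z$,
and $\bH(X,Z;\cE)$ for the cofiber of
$\operatorname{colim}_Z\cE\to\operatorname{colim}_X\cE$. We regard a stable
spherical fibration $\nu$ as a parametrized spectrum with fiber the sphere
spectrum $\bS$, and put $(X,Z)^\nu=\bH(X,Z;\nu)=X^\nu/Z^\nu$.

Let $X$ be a Poincar\'e triad of dimension $d$. A class
$\alpha\in\pi_d(X,\partial X)^\nu$ is a \emph{normal invariant} if the Hurewicz
and Thom homomorphisms take it to a fundamental class. Spivak's theorem says
that such a pair $(\nu,\alpha)$ exists \cite{Spivak,Wall_PD,K_dual}.

A section $t$ of $\cE$ trivialized over $\partial_0X$ induces a map
\[
t_*\colon(X,\partial X)^\nu\longrightarrow\bH(X,\partial_1X;\cE\wedge\nu).
\]
Evaluating at a representative of $\alpha$ defines the cap product
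$t\cap\alpha=t_*\alpha$. The following is well known (cf.~\cite{K_dual,KW}).

\begin{lem}\label{lem:duality}
If $\alpha$ is a normal invariant and $\cE$ is bounded below, then
\[
\cap\,\alpha\colon\Gamma(X,\partial_0X;\cE)\longrightarrow
\Sigma^{-d}\,\bH(X,\partial_1X;\cE\wedge\nu)
\]
is an equivalence.
\end{lem}

\begin{proof}
For a fiberwise Eilenberg--Mac\,Lane spectrum this is Poincar\'e duality with
local coefficients. Both sides are exact in $\cE$, so the lemma holds for each
Postnikov truncation $\tau_{\le n}\cE$. Since $(X,\partial_0X)$ is finitely
dominated, the connectivity of both sides for $\tau_{>n}\cE$ tends to infinity
with $n$.
\end{proof}

\section{The Section Lemma}\label{sec:section}

Let $X$ be a Poincar\'e triad of dimension $d$ with a normal invariant
$\alpha\in\pi_d(X,\partial X)^\nu$. Let $Y\to X$ be a map with a section
$\sigma_0$ over $\partial_0X$, and put
\[
\partial_1Y=Y\times_X\partial_1X,\qquad
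\partial Y=\partial_0X\cup_{\partial_{01}X}\partial_1Y .
\]
A section extending $\sigma_0$ is then a map of pairs
$(X,\partial X)\to(Y,\partial Y)$.

\begin{lem}[Section Lemma]\label{lem:section}
Assume that $Y\to X$ is $r$-connected with $r\ge2$, and that
$H^i(X,\partial_0X)=0$ for all $i\ge 2r$ and all local coefficients. If
$\beta\in\pi_d(Y,\partial Y)^\nu$ maps to $\alpha$, then $\sigma_0$ extends to a
section $\sigma\colon X\to Y$ with $\sigma_*\alpha=\beta$.
\end{lem}

\begin{proof}
Let $\cY$ be the parametrized spectrum over $X$ with fibers
$\Sigma^\infty(Y_x)_+$, and form the cofiber sequence
\begin{equation}\label{eq:euler}
\cY\longrightarrow\bS\xrightarrow{\ e\ }\cE .
\end{equation}
Call a splitting of $\cY\to\bS$ a \emph{stable section}. It is the same thing as
a trivialization of $e$. In particular, $\sigma_0$ makes $e$ a point of
$\Omega^\infty\Gamma(X,\partial_0X;\cE)$, and the stable sections extending
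$\sigma_0$ are the null homotopies of this point.

Smash \eqref{eq:euler} with $\nu$ and take colimits over $X$ and over
$\partial_1X$. Do the same with the sequence $\bS=\bS\to0$ over $\partial_0X$
and $\partial_{01}X$, where it maps to \eqref{eq:euler} by $\sigma_0$. The
result is a square of cofiber sequences. Its total cofiber is the cofiber
sequence
\[
(Y,\partial Y)^\nu\longrightarrow(X,\partial X)^\nu\xrightarrow{\ e_*\ }
\bH(X,\partial_1X;\cE\wedge\nu).
\]
So the lifts of $\alpha$ to $(Y,\partial Y)^\nu$ are the null homotopies of
$e\cap\alpha$. By construction, cap product carries the null homotopy given by a
stable section $\sigma$ to the one given by the lift $\sigma_*\alpha$. By Lemma
\ref{lem:duality} it is an equivalence on spaces of null homotopies. Hence some
stable section $\sigma$ extending $\sigma_0$ satisfies $\sigma_*\alpha=\beta$.

Stable sections are the sections of a space $Y^{\rm st}\to X$, whose fiber at
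$x$ is the fiber of $\Omega^\infty\cY_x\to\Omega^\infty\bS$ over $1$. A choice
of point in $Y_x$ identifies the natural map $Y_x\to Y^{\rm st}_x$ with
$Y_x\to\Omega^\infty\Sigma^\infty Y_x$. This is $(2r-1)$-connected by
Freudenthal's theorem. The obstructions to lifting $\sigma$ to $Y$ relative to
$\partial_0X$ therefore lie in groups $H^i(X,\partial_0X)$ with $i\ge 2r$, and
these vanish.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

Put $q=d-p$. Then $B\to P$ is $(q-1)$-connected, and the numerical hypotheses
become
\[
q\ge3,\qquad p\le 2q-3 .
\]
Fix a normal invariant $\alpha\in\pi_d(M,\partial M)^\nu$, and pull $\nu$ back
to all spaces over $M$.

\begin{prop}\label{prop:step}
Let $A$ be a candidate such that $N(A)\to M$ is $r$-connected, with $r\ge q$,
and let $s$ be a degree one section of $N(A)$. Then there is an
$(r-1)$-connected map of candidates $g\colon A'\to A$ such that
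\begin{enumerate}[\rm(i).]
\item $N(g)$ is homotopic, under $\partial M$ and over $M$, to the composite
$N(A')\to M\xrightarrow{\,s\,}N(A)$;
\item $N(A')\to M$ is $(r+q-2)$-connected;
\item $N(A')$ has a degree one section.
\end{enumerate}
\end{prop}

\begin{proof}
Pull back the left-hand square below along $s$ to obtain the right-hand square:
\[
\xymatrix{B\ar[r]\ar[d]&A\ar[d]\\P\ar[r]&N(A)}
\qquad\qquad
\xymatrix{B'\ar[r]\ar[d]&A'\ar[d]\\P'\ar[r]&M.}
\]
The latter is a pushout by Mather's theorem, and $B'=P'\times_PB$. The map $s$
is $(r-1)$-connected, and hence so are its base changes $P'\to P$ and
$g\colon A'\to A$. Since $s$ is a map under $\partial M=D\cup_EV$, we have
compatible lifts
\[
D\to P',\qquad V\to A',\qquad E\to B' .
\]

We first construct a section of $P'\to P$. Put $\partial P'=D\cup_EB'$, and let
$\beta$ be the image of $\alpha$ under
\[
(M,\partial M)^\nu\longrightarrow(M,D\cup_EA')^\nu\simeq(P',\partial P')^\nu .
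\]
By naturality, $\beta$ maps to
$\alpha_P:=\kappa s_*\alpha\in\pi_d(P,\partial P)^\nu$. This is a normal
invariant for $P$, because $s$ has degree one. We have $r-1\ge2$ and
$p<2(r-1)$, so the Section Lemma extends $D\to P'$ to a section
\[
h\colon P\to P'\qquad\text{with}\qquad h_*\alpha_P=\beta .
\]

The restriction $B\to B'\to A'$ of $h$, together with $V\to A'$, makes $A'$ a
candidate and $g$ a map of candidates. The projection of $N(A')$ to $M$ is the
map
\begin{equation}\label{eq:proj}
N(A')=P\cup_BA'\longrightarrow P'\cup_{B'}A'=M
\end{equation}
induced by $h$. Its composite with $s$ is $N(g)$, since $h$ is a section. This
proves (i).

The map \eqref{eq:proj} is a cobase change of $P\cup_BB'\to P'$. As
$B=P\times_{P'}B'$, the latter has the form \eqref{eq:join} for the
$(r-2)$-connected map $h$ and the $(q-1)$-connected map $B'\to P'$. It is
therefore $(r+q-2)$-connected, which proves (ii).

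For (iii), consider the map of cofiber sequences
\[
\xymatrix{
(A',V)^\nu\ar[r]\ar@{=}[d]&(N(A'),\partial M)^\nu\ar[r]^-{\kappa}\ar[d]&
(P,\partial P)^\nu\ar[d]^{h_*}\\
(A',V)^\nu\ar[r]&(M,\partial M)^\nu\ar[r]&(P',\partial P')^\nu .
}
\]
The right-hand square is cartesian, and $\alpha$ and $\alpha_P$ both map to
$\beta$. So $\alpha$ lifts to $\pi_d(N(A'),\partial M)^\nu$. Now
$H^i(M,\partial M)=0$ for $i>d$, and
\[
d\le 3q-3<4q-4\le2(r+q-2).
\]
The Section Lemma, applied to $N(A')\to M$ and the triad
$(M;\partial M,\emptyset)$, gives a section $s'$ of $N(A')$. By (i) we have
$N(g)s'\simeq s$. Hence $\kappa s'_*[M]=\kappa s_*[M]$, and $s'$ has degree one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $c$ be the given section of $N(M)$. The inclusion $M\to P\cup_BM$ is
$(q-1)$-connected and is right inverse to the projection, so $N(M)\to M$ is
$q$-connected. Starting with $(A,s)=(M,c)$, Proposition \ref{prop:step} produces
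a tower of candidates
\[
\cdots\longrightarrow A_2\longrightarrow A_1\longrightarrow A_0=M .
\]
With $r_n=q+n(q-2)$, the map $N(A_n)\to M$ is $r_n$-connected and
$A_{n+1}\to A_n$ is $(r_n-1)$-connected. Since $q\ge3$, we have $r_n\to\infty$.

Let $A=\lim_nA_n$, which is again a candidate. By the Milnor sequence,
$A\to A_n$ is $(r_n-1)$-connected, and hence so is its cobase change
$N(A)\to N(A_n)$. Thus $N(A)\to M$ is $(r_n-1)$-connected for all $n$, so it is
an equivalence.

The map $N(A)\to N(M)$ factors through $N(A_1)$. By (i), it is therefore
homotopic to the composite of $N(A)\simeq M$ with $c$. In particular
$\kappa[M]=\kappa c_*[M]$ is a fundamental class. By Lemma \ref{lem:sum}, $A$ is
a complement, and its collapse is $c$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

In this section we only use that $B\to P$ is $2$-connected, until we appeal to
Theorem \ref{thm:B} at the end. Identify $M\times I$ with $M$ and $P\times J$
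with $P$ by projection. Candidates for $f\times j$ are then spaces over $M$ and
under
\[
\widehat K=S_PB\cup_{S_DE}S_MV=X\cup_KX,\qquad\text{where }X=M\cup_DP .
\]
The second description comes from interchanging pushouts. We call the two
copies of $X$, and of $M$ and $P$ inside them, \emph{lower} and \emph{upper}.
The link is represented by the map on the lower copy of $X$.

Push $\widehat K$ out along the retraction $X\to M$ of the lower copy. Since
$X=(P\cup_BK)\cup_{\partial M}M$, the result is
\[
R:=M\cup_KX=N(M)\cup_{\partial M}M ,
\]
in which the last summand is the upper copy of $M$. A null homotopy of the link
of $W$ thus extends $\widehat K\to W$ to a map $R\to W$ over $M$.

For a section $c$ of $N(M)$, let $W(c)$ be the space $N(M)$ with structure map
\[
\widehat K\longrightarrow R=N(M)\cup_{\partial M}M
\xrightarrow{\ (\mathrm{id},c)\ }N(M).
\]
Homotopic sections give equivalent candidates. Observe that
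$N(M)=M\cup_PS_PB$, the union being taken along the lower copy of $P$. Gluing in
$P\times J$ therefore gives
\begin{equation}\label{eq:glue}
(P\times J)\cup_{S_PB}N(M)\simeq M\cup_P(P\times J)\simeq M .
\end{equation}

\begin{lem}\label{lem:Wc}
\begin{enumerate}[\rm(i).]
\item A complement $W$ for $f\times j$ with trivial link is equivalent to $W(c)$
for some section $c$ of $N(M)$.
\item $W(c)$ is a complement if and only if $c$ has degree one.
\item If $A$ is a complement for $f$ with collapse $c$, then its decompression
is equivalent to $W(c)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i). Extend the structure map of $W$ over $R$, and let $u\colon N(M)\to W$ be
the restriction to the first summand. By \eqref{eq:glue}, $u$ becomes an
equivalence after gluing in $P\times J$. By excision, it induces isomorphisms on
homology with any coefficients pulled back from $M$. Both $N(M)\to M$ and
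$W\to M$ are cobase changes of $S_PB\to P$, so they are $2$-connected. Hence $u$
is an equivalence by Whitehead's theorem. Let $c$ be the composite of the upper
copy $M\to W$ with $u^{-1}$. Then $u\colon W(c)\to W$ is an equivalence under $R$
and over $M$.

(ii). We apply Lemma \ref{lem:sum} to $f\times j$, which is possible by
\eqref{eq:glue}. The homomorphism $\kappa$ for $W(c)$ is obtained by applying
$H_{d+1}$ to the maps of pairs
\[
(M,\,M\cup_{\partial M}M)\longrightarrow(M,\,M\cup_{\partial P}P)
\longleftarrow(P,\,P\cup_{\partial P}P).
\]
The three subspaces are $\partial(M\times I)$,
$W(c)\cup_{S_DE}(D\times J)$ and $\partial(P\times J)$. The first map is the
identity on the lower summand and is induced by $c$ on the upper one. In each
pair, the lower summand maps by an equivalence to the ambient space. The
connecting homomorphisms of the resulting triples identify the three groups with
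\[
H_d(M,\partial M)\longrightarrow H_d(M\cup_{\partial P}P,M)
\xleftarrow{\ \cong\ }H_d(P,\partial P),
\]
and this composite is $\kappa c_*$. So $\kappa[M\times I]=(\kappa c_*[M])\times[J]$.
This class is fundamental if and only if $\kappa c_*[M]$ is.

(iii). The structure map $X\cup_KX\to M\cup_AM$ of the decompression is induced
by $K\to A$ and the retraction $X\to M$. Hence it factors through
$R=M\cup_KX$. Its restriction to the summand $N(M)$ is the map
\[
N(M)=M\cup_AN(A)\longrightarrow M\cup_AM
\]
induced by $N(A)\to M$, which is an equivalence. Under this equivalence, the
inclusion of the upper copy of $M$ becomes $M\simeq N(A)\to N(M)$, which is $c$.
So $S_MA\simeq W(c)$ under $R$ and over $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $W$ be the complement of the given embedding. By Lemma \ref{lem:Wc}(i) and
(ii), $W\simeq W(c)$ for a degree one section $c$. By Theorem \ref{thm:B}, $c$ is
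homotopic to the collapse of a complement $A$ for $f$. By Lemma
\ref{lem:Wc}(iii), $S_MA\simeq W(c)\simeq W$ under $\widehat K$ and over $M$.
Thus the decompression of $A$ is concordant to the given embedding.
\end{proof}

\section{Sharpness of the range}\label{sec:sharp}

Let $k\ge2$, $p=2k$ and $d=3k+1$, so that $p\le d-3$ and $3p+2=2d$. We use the
Borromean link of three framed $(2k-1)$-spheres in $S^{3k}$ \cite{Haefliger}.
Any two components form a trivial framed link. In their exterior, the third
component represents the Whitehead product of the two meridians up to sign, and
this class is nonzero.

Let $M=D^{3k+1}$, and let $P$ consist of three handles $D^{2k}\times D^{k+1}$.
The face $D$ is the framed tubular neighborhood of the link, and $V$ is the link
exterior. Then $N(M)\simeq\bigvee_3S^{k+1}$, and $\partial M\to N(M)$ is the
Pontryagin--Thom map of the link. By Hilton's theorem \cite{Hilton},
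$\pi_{3k}(\bigvee_3S^{k+1})$ is detected by the projections onto the wedges of
two summands. So this map is null homotopic, and $N(M)$ has a section $c$. The
section has degree one, since the boundary map
$H_d(P,\partial P)\to H_{d-1}(D,E)$ is an isomorphism. By Lemma
\ref{lem:Wc}(ii), $W(c)$ is an embedding of $P\times J$ in $M\times I$, and its
link is trivial by construction.

However, $P$ does not embed in $M$ relative to $D$. A complement $A$ would be
simply connected, and by excision the meridians would give an equivalence
$\bigvee_3S^k\to V\to A$. The first of these maps is $(3k-2)$-connected by
Alexander duality, so $\pi_{2k-1}(V)\to\pi_{2k-1}(A)$ would be injective. The
longitude of the third component bounds a disk in $B$, and hence in $A$. It
would then be null homotopic in $V$, contrary to the property recalled above.

\begin{thebibliography}{99}

\bibitem{GK} T.~G. Goodwillie and J.~R. Klein, \emph{Multiple disjunction for
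spaces of Poincar\'e embeddings}, J. Topol. \textbf{1} (2008), 761--803.

\bibitem{Haefliger} A.~Haefliger, \emph{Knotted $(4k-1)$-spheres in $6k$-space},
Ann. of Math. \textbf{75} (1962), 452--466.

\bibitem{Hilton} P.~J. Hilton, \emph{On the homotopy groups of the union of
spheres}, J. London Math. Soc. \textbf{30} (1955), 154--172.

\bibitem{K_emb1} J.~R. Klein, \emph{Poincar\'e duality embeddings and fiberwise
homotopy theory}, Topology \textbf{38} (1999), 597--620.

\bibitem{K_dual} J.~R. Klein, \emph{The dualizing spectrum of a topological
group}, Math. Ann. \textbf{319} (2001), 421--456.

\bibitem{K_comp} J.~R. Klein, \emph{Embedding, compression and fiberwise
homotopy theory}, Algebr. Geom. Topol. \textbf{2} (2002), 311--336.

\bibitem{K_emb2} J.~R. Klein, \emph{Poincar\'e duality embeddings and fibrewise
homotopy theory, II}, Q. J. Math. \textbf{53} (2002), 319--335.

\bibitem{K_rel} J.~R. Klein, \emph{Embedding, compression, and the relative Hopf
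invariant}, arXiv:2602.19266.

\bibitem{K_surg} J.~R. Klein, \emph{Non-simply connected Poincar\'e surgery},
arXiv:2610.21100.

\bibitem{KW} J.~R. Klein and E.~B. Williams, \emph{Homotopical intersection
theory, I}, Geom. Topol. \textbf{11} (2007), 939--977.

\bibitem{Mather} M.~Mather, \emph{Pull-backs in homotopy theory}, Canad. J.
Math. \textbf{28} (1976), 225--263.

\bibitem{Richter} W.~Richter, \emph{A homotopy-theoretic proof of Williams's
metastable Poincar\'e embedding theorem}, Duke Math. J. \textbf{88} (1997),
435--447.

\bibitem{Spivak} M.~Spivak, \emph{Spaces satisfying Poincar\'e duality},
Topology \textbf{6} (1967), 77--101.

\bibitem{Wall_fin} C.~T.~C. Wall, \emph{Finiteness conditions for CW complexes,
II}, Proc. Roy. Soc. London Ser. A \textbf{295} (1966), 129--139.

\bibitem{Wall_PD} C.~T.~C. Wall, \emph{Poincar\'e complexes, I}, Ann. of Math.
\textbf{86} (1967), 213--245.

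\bibitem{Wall_book} C.~T.~C. Wall, \emph{Surgery on compact manifolds}, 2nd ed.,
Amer. Math. Soc., 1999.

\end{thebibliography}
\end{document}
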